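\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Fluctuations of the numerical range]{Fluctuations of the numerical range for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit law of the Hausdorff distance between the numerical range of a
random matrix with i.i.d.\ entries and the disk of radius $\sqrt2$. After explicit
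centering and scaling, this distance and the numerical radius both converge to a
Gumbel distribution. The entries may be real or complex, and the matrix may be full
or strictly upper triangular; these choices only shift the limit. The only
assumption, beyond mean zero and variance one, is $t^4\,\PP(|x|>t)\to0$. When it
fails, the numerical range does not even converge to the disk in probability.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distance between the numerical range of a large
random matrix and its limit shape. Recall that the {\it numerical range} of an
$N\times N$ matrix $M$ is the compact convex set $W(M)=\{(My,y):\|y\|_2=1\}$, and
that its {\it numerical radius} is $r(M)=\max\{|z|:z\in W(M)\}$.

Let $X_N$ have i.i.d.\ centered entries of variance $1/N$, and let $T_N$ be
strictly upper triangular with i.i.d.\ centered entries of variance $2/N$. Collins,
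Gawron, Litvak and \.Zyczkowski \cite{CGLZ} proved that, under a fourth moment
assumption, $W(X_N)$ and $W(T_N)$ converge almost surely to the disk $D(0,\sqrt2)$
in the Hausdorff distance $d_H$. For complex Gaussian entries their estimates give
the rate $O((\log N/N)^{1/3})$.

The sharpest result known to us is due to Bao and Cipolloni \cite{BC}. If the
entries of $X_N$ have all moments and satisfy $\E x^2=0$, they show that, in
probability,
$$
r(X_N)=\sqrt2+(1+o(1))\frac{(\log N)^{2/3}}{4\sqrt2\,N^{2/3}} .
$$
They also show that the inner numerical radius is
$\sqrt2-(2^{-1/6}+o(1))(\log N)^{1/3}N^{-2/3}$, and remark that their method applies
to triangular matrices. They ask for the further terms of both expansions, up to and
including the fluctuations. Other non-normal ensembles are studied in \cite{BP}.

We answer this question for the numerical radius and for the Hausdorff distance.
Our main result, Theorem~\ref{main}, reads as follows.

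\smallskip
\noindent
{\it Let $M_N$ be $X_N$ or $T_N$, built from a centered random variable $x$ with
$\E|x|^2=1$. If $t^4\,\PP(|x|>t)\to0$ as $t\to\infty$, then
$$
d_H\big(W(M_N),D(0,\sqrt2)\big)=
\frac{\frac14\log N-\frac23\log\log N-\frac12\log2\pi+\log\nu+\mathcal G_N}
{\sqrt2\,N^{2/3}(\log N)^{1/3}},
$$
where $\PP(\mathcal G_N\le y)\to\exp(-e^{-y})$ for every $y$. The same holds for
$r(M_N)-\sqrt2$. Otherwise this distance does not tend to $0$ in probability.}
\smallskip

\noindent
Here $\nu=1$ for the complex Ginibre matrix and $\nu=1/2$ for the real one. Passing
to triangular matrices divides $\nu$ by $\sqrt3$. The tail condition is the one
found by Lee and Yin \cite{LY} for the Tracy--Widom law of Wigner matrices.

As in \cite{CGLZ,BC}, we study the largest eigenvalue of $\re(e^{\ii\theta}M_N)$ as a
function of $\theta$. Its correlation length $N^{-1/6}$ was identified in
\cite{BC}. We follow the classical plan for extremes of stationary processes
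\cite{LLR}: a Rice formula on short arcs, and a normal comparison between distant
arcs. The main new points are an FKG argument, which shows that exceedances do not
cluster, and a comparison that reduces real and triangular matrices to the complex
Ginibre case.

Several tools are borrowed. Exponential smoothing of a maximum was used for
eigenvalue comparison in \cite{LLM}. The interpolation of entry laws comes from
\cite{KY}, and truncation followed by moment matching from \cite{LY}. Bounding
eigenvector overlaps by two resolvents is an idea of \cite{CES}, and our recursive
moment estimates are modeled on \cite{HKR,BMP}.

Section~\ref{prelim} describes the ensembles, and Section~\ref{basic} collects
facts on Wigner and Gaussian matrices. In Section~\ref{mainsec} we state the
theorem and deduce it from three propositions. These are proved in
Sections~\ref{arcs}, \ref{gauss} and~\ref{univ}.

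\section{Preliminaries}\label{prelim}

Let $x$ be a complex random variable whose law does not depend on $N$, with
$\E x=0$ and $\E|x|^2=1$. Let $x_{ij}$ be independent copies of $x$. We write
$M_N$ for either of the following $N\times N$ matrices.
\begin{enumerate}
\item The full matrix $X_N$, with entries $N^{-1/2}x_{ij}$.
\item The triangular matrix $T_N$, with entries $(2/N)^{1/2}x_{ij}$ for $i<j$ and
zeros elsewhere.
\end{enumerate}
Multiplying $x$ by a phase only rotates $W(M_N)$, so we assume that
$\sigma:=\E x^2\in[0,1]$. Then $\sigma=1$ exactly when $x$ is real.

Put $H(\theta)=\sqrt2\,\re(e^{\ii\theta}M_N)$, where $\re M=(M+M^*)/2$. Let
$\lam(\theta)=\lam_1(H(\theta))$ be its largest eigenvalue. Since $\lam/\sqrt2$ is
the support function of $W(M_N)$,
\begin{equation}\label{support}
\sqrt2\,r(M_N)=\max_J\lam,\qquad
\sqrt2\,d_H\big(W(M_N),D(0,\sqrt2)\big)=\max_J|\lam-2| .
\end{equation}
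Here we take $J=[0,2\pi]$ if $\sigma<1$. If $\sigma=1$ we take $J=[0,\pi]$, which
suffices because $\lam(-\theta)=\lam(\theta)$. Set $v=1$ for $X_N$ and
$v=1/\sqrt3$ for $T_N$, and define $\nu=v|J|/(2\pi)$. Its values are listed below.
\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c c c}\hline
Ensemble & $|\E x^2|<1$ & $|\E x^2|=1$\\ \hline
Full $X_N$ & $1$ & $1/2$\\
Triangular $T_N$ & $1/\sqrt3$ & $1/(2\sqrt3)$\\ \hline
\end{tabular}}
\end{center}
The relevant levels for $\lam$ are
$$
u_N(y)=2+\frac{\frac14\log N-\frac23\log\log N-\frac12\log2\pi+y}{N^{2/3}(\log N)^{1/3}} .
$$

The {\it Gaussian model} of $M_N$ is obtained by replacing $x$ with a centered
Gaussian variable $g$ such that $\E|g|^2=1$ and $\E g^2=\sigma$. In the triangular
case we also put independent copies of $N^{-1/2}g$ on the diagonal.

\section{Some basic facts and notation}\label{basic}

The letters $C,c$ denote positive constants that may vary. We fix a sufficiently
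small absolute constant $\delta>0$ and set
$$
\eps=\delta/100,\qquad \beta=N^{2/3+\eps},\qquad
\ell_0=N^{-1/6+\delta},\qquad \ell=N^{-1/6+2\delta}.
$$
An event holds {\it with overwhelming probability} (w.o.p.) if its complement has
probability $O(N^{-K})$ for every $K$. We write $\xi\prec\zeta$ if, for every
$\tau>0$, $|\xi|\le N^\tau\zeta$ w.o.p. We put $\av A=N^{-1}\Tr A$ and
$G_A(z)=(A-z)^{-1}$. The Stieltjes transform $m=m(z)$ of the semicircle law
satisfies $m+1/m=-z$, $|m|\le1$ and $m=-1+O(|z-2|^{1/2})$ near $z=2$.

\subsection{Wigner matrices}
A {\it Wigner matrix} is a Hermitian matrix $A$ with independent centered entries
on and above the diagonal, such that $\E|A_{ij}|^2=1/N$ for $i\ne j$ and all moments
of $\sqrt NA_{ij}$ are uniformly bounded. Nothing is assumed about $\E A_{ij}^2$.
Fix $\tau>0$. The local semicircle law \cite{BK,HKR} states that
\begin{equation}\label{local}
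\av{G_A}-m\prec\frac1{N\eta},\qquad
(G_Ay,y')-m\,(y,y')\prec\sqrt{\frac{\im m}{N\eta}}+\frac1{N\eta},
\end{equation}
uniformly in $|\re z|\le10$, $\eta=\im z\in[N^{-1+\tau},1]$ and deterministic unit
vectors $y,y'$. By rigidity \cite{EYY,BK}, the extreme eigenvalues are within
$N^{-2/3+\tau}$ of $\pm2$ w.o.p., and w.o.p.\ at most $N^{2\tau}$ eigenvalues have
modulus above $2-N^{-2/3+\tau}$.

\subsection{GUE}
We normalize the GUE by $\E|A_{ij}|^2=1/N$. By \cite{EKS}, if $s\to\infty$ and
$s\le\log N$, then
$\PP(\lam_1(A)>2+sN^{-2/3})\sim e^{-4s^{3/2}/3}/(16\pi s^{3/2})$. Hence for fixed $y$
\begin{equation}\label{tail}
\PP\big(\lam_1(A)>u_N(y)\big)\sim\frac{e^{-y}}{\sqrt{2\pi}\,N^{1/6}(\log N)^{1/3}} .
\end{equation}
For both the GUE and the GOE,
\begin{equation}\label{LR}
\PP(\|A\|\ge2+\kappa)\le C\exp(-cN\kappa^{3/2}),\qquad\kappa>0 .
\end{equation}
This is proved in \cite{LR} for $\kappa\le1$, and follows from Gaussian
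concentration for $\kappa>1$. Finally, the expected spectral distribution function
of the GUE is uniformly within $C/N$ of the semicircle one \cite{GT}.

\subsection{The Gaussian models}
A {\it circulant family} is a collection of centered, jointly Gaussian Hermitian
matrices $H(\theta)$ with
\begin{equation}\label{cov}
N\,\E H_{ij}(\theta)H_{ab}(\phi)
=R_{ij}(\theta,\phi)\delta_{ib}\delta_{ja}+S_{ij}(\theta,\phi)\delta_{ia}\delta_{jb},
\end{equation}
where $R,S$ are Hermitian circulant matrices with entries of modulus at most $1$,
and $R_{ij}(\theta,\theta)=1$. We write
$R_{ij}=\sum_{k\in\Z/N\Z}r_ke^{2\pi\ii k(i-j)/N}$ and define $s_k$ from $S$ in the same
way. These coefficients are real.

The full Gaussian model is a circulant family with $R_{ij}=\cos(\theta-\phi)$ and
$S_{ij}=\sigma\cos(\theta+\phi)$.

In the triangular model we conjugate $H(\theta)$ by $\diag(e^{2\ii\theta j/N})$,
which does not change $\lam(\theta)$. Then \eqref{cov} holds with
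$R=K(\theta-\phi)$ and $S=\sigma K(\theta+\phi)$. Here $K_{ii}(\alpha)=\cos\alpha$,
and $K_{ij}(\alpha)=e^{\ii\alpha(1-2d/N)}$ if $j-i\equiv d\pmod N$ with $0<d<N$.

Thus in both models $r_k=f_k(\theta-\phi)$ and $s_k=\sigma f_k(\theta+\phi)$. In the
full case $f_k(\alpha)=\delta_{k0}\cos\alpha$. In the triangular case, summing a
geometric series gives
$$
f_k(\alpha)=\frac{\sin\alpha}N\cot\frac{\alpha-\pi k}N ,
$$
extended by continuity. Using $|\cot t|\le1/\dist(t,\pi\Z)$ and a Taylor expansion,
we get in both cases
\begin{gather}
\sum_k|f_k(\alpha)|\le C\log N,\qquad f_k(\alpha)\le1-c\dist(\alpha,2\pi\Z)^2,\label{f1}\\
f_0(\alpha)=\cos(v\alpha)+O(\alpha^4+N^{-2}),\qquad
\max_{k\ne0}|f_k(\alpha)|\le\tfrac12\qquad(|\alpha|\le1).\label{f2}
\end{gather}
The expansion $\sin\alpha/\alpha=\cos(\alpha/\sqrt3)+O(\alpha^4)$ is the source of
the factor $\sqrt3$.

We also record a form of Gaussian integration by parts. Let $A,B$ be jointly
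Gaussian Wigner matrices. Suppose that the covariances of $(A,A)$, $(B,B)$ and
$(A,B)$ have the form \eqref{cov} with coefficients of modulus at most $1$, not
necessarily circulant, and with first coefficient $1$ for $(A,A)$ and $(B,B)$. Let
$R$ be the first coefficient for $(A,B)$. Put $G=G_A(z)$ and $G'=G_B(w)$. For
$Y=GG'$ and smooth $\Phi=\Phi(A,B)$,
\begin{equation}\label{ibp}
\begin{split}
\E\av{AY}\Phi={}&-\E\Big[\Big(\av G\av Y+N^{-2}\sum_{i,j}R_{ij}G'_{ii}Y_{jj}
+\mathcal E\Big)\Phi\Big]\\
&+O\big(N^{-2}\,\E\hs Y\hs{\nabla\Phi}\big).
\end{split}
\end{equation}
The term $\mathcal E$ comes from the coefficients of $\delta_{ia}\delta_{jb}$, and
$|\mathcal E|\le N^{-2}(\hs G+\hs{G'})\hs Y$. The formula also holds for
$Y=G\Sigma$ with $\Sigma$ deterministic, with all terms containing $G'$ deleted.
Recall that $\hs G^2=N\im\av G/\im z$.

\begin{lemma}\label{tails}
There is an absolute constant $c_0>0$ such that, for large $N$, every member $A$
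of a circulant family satisfies
\begin{align*}
\PP\big(\lam_1(A)\ge2+\tfrac15N^{-2/3}(\log N)^{2/3}\big)&\le N^{-c_0},\\
\PP\big(\lam_1(A)\le2-N^{-2/3}(\log N)^{1/2}\big)&\le\exp(-c_0(\log N)^{3/2}).
\end{align*}
\end{lemma}

\begin{proof}
By Wick's formula, $\E\Tr A^{2k}\le\E\Tr A_0^{2k}$, where $A_0$ is the GOE, for
which $R_{ij}=S_{ij}=1$. Take $k=\lfloor\gamma N^{2/3}(\log N)^{1/3}\rfloor$ with
$\gamma>0$ fixed. Rigidity gives $\Tr A_0^{2k}\prec\max(2,\|A_0\|)^{2k}$, and
\eqref{LR} gives $\E\max(1,\|A_0\|/2)^{4k}\le Ce^{Ck^3/N^2}$. Hence
$\E\Tr A^{2k}\le4^kN^{C\gamma^3+o(1)}$. By Markov's inequality the first probability
is at most $N^{C\gamma^3-\gamma/5+o(1)}$, and we choose $\gamma$ small.

For the second bound let $2\kappa=N^{-2/3}(\log N)^{1/2}$ and
$z=2-\kappa+\ii\eta$, where $\eta\in\{\kappa,\gamma\kappa\}$ and $\gamma$ is a small
constant. Put $D=1+z\av G+\av G^2=\av{AG}+\av G^2$. Then
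\begin{equation}\label{quad}
(z+2\av G)^2=z^2-4+4D,
\end{equation}
so $2\im\av G\le|z+2\av G|\le C(\kappa+|D|)^{1/2}$. Also
$\nabla D=-(z+2\av G)G^2/N$, up to transposition. Formula \eqref{ibp} with $Y=G$
and $\Phi=D^{p-1}\bar D^p$ gives
$$
\E|D|^{2p}\le C\,\E\Big[\frac{(\kappa+|D|)^{1/2}}{N\eta}|D|^{2p-1}
+p\,\frac{\kappa+|D|}{(N\eta)^2}|D|^{2p-2}\Big],
$$
with $C$ independent of $p$. By H\"older's inequality,
$\|D\|_{2p}^2\le Cp(\kappa+\|D\|_{2p})/(N\eta)^2$. For
$p=\lfloor c(\gamma)N^2\kappa^3\rfloor$ this yields $\|D\|_{2p}\le\gamma\kappa/e$.

So, outside an event of probability $2e^{-2p}$, we have $|D|\le\gamma\kappa$ for
both values of $\eta$. Then \eqref{quad} shows that $\im\av G\le C\sqrt\kappa$ at
$\eta=\kappa$ and $\im\av G\ge\sqrt\kappa/2$ at $\eta=\gamma\kappa$. If
$\lam_1(A)\le2-2\kappa$, however, the second quantity is at most $2\gamma$ times the
first. This is impossible for small $\gamma$.
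\end{proof}

\section{Main results}\label{mainsec}

\begin{theorem}\label{main}
Let $M_N$ be $X_N$ or $T_N$, and let $d_N=d_H(W(M_N),D(0,\sqrt2))$. The following
are equivalent.
\begin{enumerate}
\item[(a)] $t^4\,\PP(|x|>t)\to0$ as $t\to\infty$.
\item[(b)] $d_N\to0$ in probability.
\item[(c)] For every real $y$,
$$
\PP\Big(\sqrt2N^{2/3}(\log N)^{1/3}d_N
\le\tfrac14\log N-\tfrac23\log\log N-\tfrac12\log2\pi+y\Big)\to\exp(-\nu e^{-y}).
$$
\end{enumerate}
Under these conditions $\PP(d_N=r(M_N)-\sqrt2)\to1$, so (c) also holds for
$r(M_N)-\sqrt2$.
\end{theorem}

The proof rests on three propositions. We write $\xi_N\approx\xi_N'$ if there is
$e_N=o(N^{-2/3}(\log N)^{-1/3})$ such that, uniformly in $u$,
$$
\PP(\xi_N\le u-e_N)-o(1)\le\PP(\xi'_N\le u)\le\PP(\xi_N\le u+e_N)+o(1).
$$
Below, $\Theta$ is a set of at most $N^C$ angles.

\begin{proposition}\label{short}
Let $A,B$ be independent GUE matrices and fix $y$. Uniformly in
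$\ell_0/2\le h\le2\ell$,
$$
\PP\Big(\max_{0\le\theta\le h}\lam_1(A\cos\theta+B\sin\theta)>u_N(y)\Big)
=(1+o(1))\frac{he^{-y}}{2\pi}.
$$
\end{proposition}

\begin{proposition}\label{compare}
Let $H^0,H^1$ be circulant families on $\Theta$, both with
$\sum_k(|r_k|+|s_k|)\le C\log N$. Suppose that for all $\theta,\phi,k$, each of the
pairs $(c^0,c^1)=(r_k^0,r_k^1)$ and $(c^0,c^1)=(s_k^0,s_k^1)$ satisfies one of the
conditions
\begin{enumerate}
\item[(i)] $k=0$ and $|c^0-c^1|\le CN^{-1/3-\delta}$;
\item[(ii)] $c^0\le1-c\ell_0^2$ and $c^1\le1/2$.
\end{enumerate}
Then $\max_\Theta\lam_1(H^0(\theta))\approx\max_\Theta\lam_1(H^1(\theta))$.
\end{proposition}

\begin{proposition}\label{universal}
Assume (a), and let $\lam^g$ be the function $\lam$ of the Gaussian model. Then
$\max_\Theta\lam\approx\max_\Theta\lam^g$ and $\min_\Theta\lam\approx\min_\Theta\lam^g$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
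Clearly (c) implies (b). If (a) fails, then $N^2\,\PP(|x|>6\sqrt N)\ge c$ for
infinitely many $N$. For these $N$, with probability bounded away from zero, some
entry of $M_N$ has modulus above $6$. Then $r(M_N)\ge\|M_N\|/2>3$, so (b) fails.

Now assume (a). With probability $1-o(1)$ we have $\hs{M_N}\le N$, and then $\lam$
is $2N$-Lipschitz. The same applies to the Gaussian families below. We may
therefore replace intervals by grids of mesh $N^{-3}$, and we do so without further
mention. By Lemma~\ref{tails}, a union bound and Proposition~\ref{universal},
$$
\PP\big(\min_J\lam\ge2-2N^{-2/3}(\log N)^{1/2}\big)\to1 .
$$
This deviation is much smaller than $u_N(y)-2$. In view of \eqref{support} and
Proposition~\ref{universal}, it remains to prove that
\begin{equation}\label{goal}
\PP\big(\max_J\lam^g\le u_N(y)\big)\to\exp(-\nu e^{-y}).
\end{equation}

Let $I\subset[\ell_0,|J|-\ell_0]$ be a union of intervals $I_j$ with lengths in
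$[\ell_0,2\ell]$ and mutual distances at least $\ell_0$. Let $H^0$ be the Gaussian
model on $I$. For $\theta\in I_j$ put
$H^1(\theta)=A_j\cos v\theta+B_j\sin v\theta$, where all $A_j,B_j$ are independent
GUE matrices. The only nonzero coefficients of $H^1$ are
$r_0^1=\cos(v(\theta-\phi))$ for $\theta,\phi$ in the same interval.

We check the hypotheses of Proposition~\ref{compare}. Within one interval,
\eqref{f2} gives (i) for $r_0$ and (ii) for the other $r_k$. For different
intervals, $\dist(\theta-\phi,2\pi\Z)\ge\ell_0$, so \eqref{f1} gives (ii) for all
$r_k$. The coefficients $s_k$ always satisfy (ii), because either $\sigma<1$, or
$J=[0,\pi]$ and $\theta+\phi\in[2\ell_0,2\pi-2\ell_0]$. Propositions~\ref{compare}
and~\ref{short} and independence now give
\begin{equation}\label{blocks}
\PP\big(\max_I\lam^g\le u_N(y)\big)=\exp\Big(-\frac{v|I|}{2\pi}e^{-y}\Big)+o(1).
\end{equation}
Cut $[\ell_0,|J|-\ell_0]$ into intervals whose lengths are alternately in
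$[\ell,2\ell]$ and equal to $\ell_0$. Apply \eqref{blocks} to the long intervals,
of total length $|J|-o(1)$, and separately to the short ones, of total length
$o(1)$. This proves \eqref{goal} with $J$ replaced by $[\ell_0,|J|-\ell_0]$.

It remains to discard the two ends of $J$. The law of $\lam^g$ is invariant under
the shift by $\pi$, so it is enough to treat $[-\ell_0,\ell_0]$. Let $[\theta]$ be
the multiple of $N^{-1/6-2\delta}$ nearest to $\theta$, and put
$H^1(\theta)=H^0([\theta])$. By \eqref{f2}, condition (ii) holds for $k\neq0$. For
$k=0$ the coefficients differ by
$O(\ell_0N^{-1/6-2\delta}+\ell_0^4)=O(N^{-1/3-\delta})$, so (i) holds. Since
$[\theta]$ takes $O(N^{3\delta})$ values, Proposition~\ref{compare} and
Lemma~\ref{tails} give
$$
\PP\Big(\max_{|\theta|\le\ell_0}\lam^g(\theta)>u_N(y)\Big)\le CN^{3\delta-c_0}+o(1).
$$
This tends to $0$ for $\delta<c_0/3$.
\end{proof}

\noindent{\bf Remark 1.} The triangular matrices of \cite{CGLZ} have variance
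$2/(N-1)$. This changes $d_N$ by $O(1/N)$ and does not affect the theorem.

\smallskip
\noindent{\bf Remark 2.} The inner numerical radius corresponds to $\min_J\lam$.
Proposition~\ref{universal} reduces its fluctuations to the Gaussian case, but we do
not identify them. That part of the question in \cite{BC} is not settled here.

\section{Short arcs for the complex Ginibre matrix}\label{arcs}

In this section $A,B$ are independent GUE matrices and
$H(\theta)=A\cos\theta+B\sin\theta$. For each $\theta$ the pair
$(H(\theta),H'(\theta))$ has the law of $(A,B)$. So, given $H(\theta)$, the
derivative $\lam'(\theta)=(H'(\theta)y,y)$ is $\mathcal N(0,1/N)$, where $y$ is the
top eigenvector. Its negative part has mean $(2\pi N)^{-1/2}$.

We use Rice's formula in an integrated form. If $\lam$ is Lipschitz and $\psi$ is
continuous, nondecreasing and piecewise linear, then
\begin{equation}\label{rice}
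\psi\big(\max_{[0,h]}\lam\big)=\psi(\lam(h))+\int_0^h\psi'(\lam(\theta))\,
\lam'(\theta)_-\,\mathbf 1\{\lam\le\lam(\theta)\text{ on }[\theta,h]\}\,d\theta .
\end{equation}
Indeed, $\theta\mapsto\max_{[\theta,h]}\lam$ is Lipschitz and nonincreasing. It is
locally constant where it exceeds $\lam$, and its derivative equals $\lam'$ almost
everywhere else.

\begin{lemma}\label{spike}
Let $b$ be a circular complex Gaussian vector with covariance $N^{-1}I$,
independent of $A,B$. Then
$$
q_N:=\PP\Big(\max_{0\le\theta\le2\ell}\lam_1(H(\theta)+bb^*)
>2+\tfrac15N^{-2/3}(\log N)^{2/3}\Big)\to0 .
$$
\end{lemma}

\begin{proof}
Let $\kappa=\frac16N^{-2/3}(\log N)^{2/3}$ and
$f(t)=(2+\kappa-\min(t,2+\kappa/2))^{-1}$. If $\lam_1(A)\le2+\kappa/2$ and
$\lam_1(A+bb^*)\ge2+\kappa$, then $b^*f(A)b\ge1$. The function $f$ is monotone and
$0<f\le2/\kappa$. Hence \cite{GT} gives, for large $N$,
\begin{align*}
\E\av{f(A)}&\le|m(2+\kappa)|+\frac C{N\kappa}\le1-\frac{\sqrt\kappa}4,\\
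\E\av{f(A)^2}&\le m'(2+\kappa)+\frac C{N\kappa^2}\le\frac C{\sqrt\kappa}.
\end{align*}
The GUE eigenvalues form a determinantal process with a positive semidefinite
kernel. By Hadamard's inequality,
$\E\prod_i(1+g(\lam_i))\le\exp\E\sum_ig(\lam_i)$ for $g\ge0$. Thus for
$0<t\le N\kappa/4$,
$$
\E e^{t(b^*f(A)b-1)}=e^{-t}\,\E\prod_i\Big(1-\frac{tf(\lam_i)}N\Big)^{-1}
\le\exp\Big(-\frac{t\sqrt\kappa}4+\frac{Ct^2}{N\sqrt\kappa}\Big).
$$
Taking $t=cN\kappa$ and using \eqref{LR}, we get
$\PP(\lam_1(A+bb^*)\ge2+\kappa)\le N^{-c_1}$ with an absolute $c_1>0$.

Apply \eqref{rice} to $\lam_1(H(\theta)+bb^*)$, with $\psi$ rising linearly from $0$
to $1$ on $[2+\kappa,2+\kappa+N^{-2/3}]$. Given $H(\theta)$ and $b$, the derivative
is again $\mathcal N(0,1/N)$. Dropping the indicator, we obtain
$q_N\le(1+2\ell N^{1/6})N^{-c_1}$. This tends to $0$ for $\delta<c_1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{short}]
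Fix $\gamma>0$, and let $\psi$ rise linearly from $0$ to $1$ on
$[u_N(y),u_N(y+\gamma)]$. By \eqref{tail}, $\E\psi(\lam(h))=o(h)$ and
$$
\frac{\E\psi'(\lam(0))}{\sqrt{2\pi N}}\to\frac{e^{-y}}{2\pi}\cdot\frac{1-e^{-\gamma}}\gamma .
$$
We claim that the indicator in \eqref{rice} reduces the expectation of the
integrand by a factor of at least $1-q_N$. The proposition then follows by taking
expectations in \eqref{rice} and letting $\gamma\to0$.

By stationarity it suffices to prove the claim at $\theta=0$, with $h=2\ell$.
Condition on $\lam_1(A)=u\ge u_N(y)$, and write the matrices in an eigenbasis of $A$:
$$
A=\begin{pmatrix}u&0\\0&\diag(\mu)\end{pmatrix},\qquad
B=\begin{pmatrix}B_{11}&b^*\\b&\tilde B\end{pmatrix}.
$$
Then $\mu,B_{11},b,\tilde B$ are independent, and $\lam'(0)=B_{11}$. Let
$\tilde H(\theta)=\diag(\mu)\cos\theta+\tilde B\sin\theta$, and let $\Omega$ be the
event that $\tilde H(\theta)+bb^*\le u$ for all $\theta\in[0,2\ell]$.

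Suppose that $B_{11}\le0$ and $\Omega$ holds. At a vector
$(\zeta,w)\in\mathbb C\oplus\mathbb C^{N-1}$, the quadratic form of $H(\theta)$ is at most
$$
(u\cos\theta+\sin^2\theta)|\zeta|^2+|b^*w|^2+w^*\tilde H(\theta)w
\le u(|\zeta|^2+\|w\|_2^2),
$$
because $u\ge2\ge1+\cos\theta$. So the indicator equals $1$. As $\Omega$ is
independent of $B_{11}$, it remains to show that $\PP(\Omega^c)\le q_N$.

Let $\pi_0$ be the law of the ordered eigenvalues of an $(N-1)\times(N-1)$ corner
of the GUE. Its density is proportional to
$\prod_{i<j}(\mu_i-\mu_j)_+^2\prod_ie^{-N\mu_i^2/2}$. This function is
log-supermodular, since $t\mapsto t_+^2$ is log-concave. Hence $\pi_0$ satisfies the
FKG inequality \cite{KR}: coordinatewise increasing functions are nonnegatively
correlated.

The conditional law of $\mu$ is $\pi_0$ weighted by the decreasing function
$\prod_i(u-\mu_i)_+^2$. On the other hand, $\PP(\Omega^c\mid\mu)$ is increasing in
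$\mu$, because $\cos\theta>0$. Therefore $\PP(\Omega^c)$ can only increase if we give
$\mu$ the law $\pi_0$. In that case, by unitary invariance,
$\tilde H(\theta)+bb^*$ has the eigenvalue process of a corner of the matrix in
Lemma~\ref{spike}. Thus $\PP(\Omega^c)\le q_N$.
\end{proof}

\section{Comparison of Gaussian families}\label{gauss}

Here and in the next section we smooth the extrema. Put
\begin{equation}\label{F}
L_\theta=\log\Tr e^{\beta H(\theta)},\qquad
F=\chi\Big(\pm\log\sum_{\theta\in\Theta}e^{\pm L_\theta}-\beta u\Big),
\end{equation}
where $\chi$ is a fixed smooth monotone function, equal to $1$ on $(-\infty,0]$ and
to $0$ on $[1,\infty)$. The quantity $\pm\beta^{-1}\log\sum e^{\pm L_\theta}$ differs
from $\max_\Theta\lam$, respectively $\min_\Theta\lam$, by $O(\beta^{-1}\log N)$. So
the relation $\approx$ follows if $\E F$ changes by $o(1)$, uniformly in $u$. Direct
differentiation gives, for each $k\geq1$,
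\begin{equation}\label{l1}
\sum_{\theta_1,\dots,\theta_k}
\Big|\frac{\partial^kF}{\partial L_{\theta_1}\cdots\partial L_{\theta_k}}\Big|\le C_k ,
\end{equation}
whatever the size of $\Theta$.

For Hermitian $A,B$ let $P_A=e^{\beta A}/\Tr e^{\beta A}$ and
$$
\mathcal O(A,B)=\frac{\beta^2}N\Big(\Tr P_AP_B+\int_0^1\Tr P_A^sP_B^{1-s}\,ds\Big).
$$
By H\"older's inequality, $0\le\mathcal O\le2\beta^2/N$.

\begin{lemma}\label{overlap}
Let $A,B$ be as in \eqref{ibp}. Suppose that all row and column sums of $R/N$ equal
a real number $\rho$, and that $t:=1-\rho\ge c\ell_0^2$. Then
$\mathcal O(A,B)\prec N^{2\eps-\delta/2}/t$.
\end{lemma}

\begin{proof}
Put $\Lambda=N^{\delta/2}$, $\eta=\Lambda N^{-2/3}$ and $z=2+2\eta+\ii\eta$. Then
$tN^{1/3}\ge c\Lambda^4$. Both largest eigenvalues are within $\eta/2$ of $2$ w.o.p.
All quantities below are bounded by powers of $N$, so events of negligible
probability may be ignored in expectations. Define
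$$
Q=-\av{\im G_A(z)\,\re G_B(z)},
$$
and let $Q'$ be the same expression with $A$ and $B$ exchanged.

{\it Step 1: reduction to $Q$.} Let $(\lam_i,y_i)$ and $(\mu_j,y_j')$ be the
eigenpairs of $A$ and $B$. Put $a_i=\beta(\lam_1-\lam_i)$ and
$b_j=\beta(\mu_1-\mu_j)$. The eigenvalues of $P_A$ and $P_B$ are at most $e^{-a_i}$
and $e^{-b_j}$, so
$$
\mathcal O\le\frac{C\beta^2}N\sum_{i,j}|(y_i,y_j')|^2\,
\frac{e^{-\min(a_i,b_j)/2}}{1+\max(a_i,b_j)} .
$$
Terms with $\min(a_i,b_j)>N^\eps$ are negligible. If $a_i\le N^\eps$, then
$\im(\lam_i-z)^{-1}\ge c/\eta$. Moreover, for every $j$,
$$
\frac1{1+b_j}\le\frac{2\eta}{\eta+|2-\mu_j|}\le-C\eta\,\re\frac1{\mu_j-z}.
$$
The case $b_j\le N^\eps$ is symmetric. Hence
$\mathcal O\le CN^{2\eps}\Lambda^2(Q+Q')+N^{-1}$. By symmetry it suffices to prove
that $tQ\prec\Lambda^{-3}$.

{\it Step 2: traceless weights.} Let $G=G_A(z)$, let $\Sigma$ be deterministic with
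$\Tr\Sigma=0$ and $\|\Sigma\|\le2$, and put $D=\av{G\Sigma}$. Then
$\av{AG\Sigma}=zD$. By \eqref{local}, $\hs G^2\prec N\eta^{-1/2}$. We use
\eqref{ibp} with $\Phi=D^{p-1}\bar D^p$, together with $|z+m|\ge1$, and get
$$
\E|D|^{2p}\prec\frac{\E|D|^{2p}}{N\eta}+\frac{\sqrt\eta}{N\eta}\E|D|^{2p-1}
+\frac{\sqrt\eta}{(N\eta)^2}\E|D|^{2p-2}+N^{-2p}.
$$
As $p$ is arbitrary, $\av{G\Sigma}\prec N^{-1}\eta^{-3/4}$. The same holds for $B$,
and at $\bar z$.

{\it Step 3: two resolvents.} For $w\in\{z,\bar z\}$ put $G'=G_B(w)$, $Y=GG'$,
$m_w=m(w)$ and
$$
\alpha_w=\frac1m-\rho m_w,\qquad D_w=\alpha_w\av Y-m_w,\qquad
\Delta=\Lambda^{-3}+|D_z|+|D_{\bar z}| .
$$
We have $\alpha_w=-t+O(\sqrt\eta)$ and $\sqrt\eta/t\le C\Lambda^{-7/2}$. Therefore
$$
t\av Y=1+O(\Lambda^{-7/2}+|D_w|).
$$
The quantity $Q$ is $-\frac12$ times the imaginary part of the sum of the two values
of $\av Y$. Also $\im G_B(z)\le-\re G_B(z)$. Consequently
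\begin{equation}\label{QD}
tQ\le C\Delta,\qquad|\av Y|\le C(1+\Delta)/t,\qquad\hs Y^2\le N\eta^{-2}Q .
\end{equation}

Apply Step 2 with $\Sigma=\diag(R_{ij}-\rho)_i$ for each $j$. Since
$\sum_j|Y_{jj}|\le\hs G\hs{G'}\prec N\eta^{-1/2}$, we obtain
$$
N^{-2}\sum_{i,j}R_{ij}G'_{ii}Y_{jj}-\rho\av{G'}\av Y\prec N^{-1}\eta^{-5/4}\le N^{-1/6}.
$$
From $AG=I+zG$ and $1/m=-z-m$ we get
$$
D_w=\av{G'}-m_w-\av{AY}-(m+\rho m_w)\av Y .
$$
Thus \eqref{ibp} gives
$\E D_w\Phi=\E\,\mathcal E_w\Phi+O(N^{-2}\E\hs Y\hs{\nabla\Phi})$, where, by
\eqref{local} and \eqref{QD},
$$
\mathcal E_w\prec\frac{1+|\av Y|}{N\eta}+N^{-1/6}+\frac{Q^{1/2}}{N\eta^{5/4}}
\prec\Lambda^{-5}\Delta+\Lambda^{-3/2}\Delta^{1/2}.
$$
The gradient of $D_w$ carries the small factor $\alpha_w$:
$\hs{\nabla D_w}\le Ct\hs Y/(N\eta)$. Hence
$$
N^{-2}\hs Y\hs{\nabla D_w}\le\frac{CtQ}{N^2\eta^3}\le C\Lambda^{-3}\Delta .
$$
Take $\Phi=D_w^{p-1}\bar D_w^p$ and sum over the two values of $w$. This gives
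$$
\E\Delta^{2p}\prec\Lambda^{-6p}+\Lambda^{-5}\E\Delta^{2p}
+\Lambda^{-3/2}\E\Delta^{2p-1/2}+\Lambda^{-3}\E\Delta^{2p-1}.
$$
By H\"older's inequality, $\|\Delta\|_{2p}\prec\Lambda^{-3}$ for every $p$. So
$tQ\le C\Delta\prec\Lambda^{-3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
Take the two families independent, and put
$H_\tau=\sqrt\tau\,H^0+\sqrt{1-\tau}\,H^1$. By Gaussian interpolation,
$\frac d{d\tau}\E F$ is half the expected Hessian of $F$, contracted with the
difference of the covariances \eqref{cov}. With $P=P_{H_\tau(\theta)}$, the first two
derivatives of $L_\theta$ in directions $V,V'$ are
$$
\beta\Tr PV\qquad\text{and}\qquad
\beta^2\int_0^1\Tr P^sVP^{1-s}V'\,ds-\beta^2\Tr PV\,\Tr PV' .
$$
Let $U_k=\diag(e^{2\pi\ii kj/N})$. Contracting two matrices $P,P'$ with the $k$-th
Fourier mode of $R$ gives $\Tr PU_kP'U_k^*$. For the $k$-th mode of $S$ it gives
$\Tr PU_kP'^{\,T}U_k^*$. In the integral term we have $\theta=\phi$, and only $S$
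contributes, since $R^0(\theta,\theta)=R^1(\theta,\theta)$. By \eqref{l1},
\begin{multline*}
\Big|\frac d{d\tau}\E F\Big|\le C\,\E\max_{\theta,\phi}\sum_k\Big[
|r_k^0-r_k^1|\,\mathcal O\big(H_\tau(\theta),U_kH_\tau(\phi)U_k^*\big)\\
+|s_k^0-s_k^1|\,\mathcal O\big(H_\tau(\theta),U_kH_\tau(\phi)^TU_k^*\big)\Big].
\end{multline*}
A term of type (i) is at most $CN^{-1/3-\delta}\beta^2/N=CN^{2\eps-\delta}$.

For a term of type (ii), the pair of matrices inside $\mathcal O$ satisfies the
hypotheses of Lemma~\ref{overlap} with $\rho=\tau c^0+(1-\tau)c^1$. Indeed, its
first covariance coefficient is $R_{ij}e^{2\pi\ii k(j-i)/N}$ or
$S_{ij}e^{2\pi\ii k(j-i)/N}$, where $R,S$ are those of $H_\tau$. Here
$1-\rho\ge c(1-\tau+\ell_0^2)$. Summing over $k$ and integrating over $\tau$, we find
that $\E F$ changes by at most $N^{2\eps-\delta/2+o(1)}=o(1)$.
\end{proof}

\section{Removing the Gaussian assumption}\label{univ}

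Under (a) the entries need not have a finite fourth moment, so \eqref{local} is not
available at first. The following weak substitute is enough. Its proof follows the
usual scheme \cite{BK}; see \cite{Ag} for local laws with few moments.

\begin{lemma}\label{weak}
Let $H$ be Hermitian, with independent centered entries on and above the diagonal.
Suppose that $\E|H_{ab}|^2=1/N$ for $a\ne b$, that $\E|H_{ab}|^3\le CN^{-3/2}$, and that
$\max|H_{ab}|\le\omega_N$ w.o.p., where $\omega_N\to0$. Then w.o.p.
$\max_{a,b}|G_H(z)_{ab}|\le2$ whenever $|\re z|\le N$ and $\im z\ge N^{-1+\eps}$.
\end{lemma}

\begin{proof}
Let $h$ be the $a$-th column of $H$ without its diagonal entry. Let $Y$ be
independent of $h$, with entries bounded by $2$, and with rows and columns of squared
length at most $2N^{1-\eps}$. We first show that for every fixed $\gamma>0$, w.o.p.,
\begin{equation}\label{lde}
|h^*Yh-N^{-1}\Tr Y|+\|h^*Y\|_\infty\le\gamma .
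\end{equation}
Write $h=\xi+\zeta$, where $\xi_b$ is $h_b\mathbf 1\{|h_b|\le N^{-1/10}\}$ minus its
mean. We have $\PP(|h_b|>N^{-1/10})\le CN^{-6/5}$. So for every $K$, with
probability $1-O(N^{-K})$, only $O_K(1)$ coordinates exceed the threshold. In that
case $\|\zeta\|_1\le O_K(\omega_N)+CN^{-3/10}=o(1)$.

By Bernstein's inequality, the coordinates of $Y\xi$ and $\xi^*Y$, and their partial
sums, are $\prec N^{-\eps/2}$. Similarly
$\sum_b(|\xi_b|^2-\E|\xi_b|^2)Y_{bb}\prec N^{-1/10}$, while
$\E|\xi_b|^2=(1+o(1))/N$. The off-diagonal part of $\xi^*Y\xi$ is a sum of two
martingales. Their square functions are bounded by $\|\xi\|_2$ times the largest of
the partial sums above. By Burkholder's inequality this part is $\prec N^{-\eps/2}$.
Finally, the terms containing $\zeta$ are $O(\|\zeta\|_1)$. This proves \eqref{lde}.

Let $G=G_H(z)$, $g=\av G$, $\eta=\im z$ and
$\Gamma(z)=\max|G_{ab}-m\delta_{ab}|/|m|$. Let $Y$ be the resolvent of $H$ with row
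and column $a$ removed. If $\Gamma\le1/2$, then $Y_{bc}=G_{bc}-G_{ba}G_{ac}/G_{aa}$
is bounded by $2$. The identity $YY^*=Y^*Y=\im Y/\eta$ gives the required bound on
rows and columns, and interlacing gives $N^{-1}\Tr Y=g+O(1/N\eta)$. By Schur's
formulas,
$$
1/G_{aa}=H_{aa}-z-h^*Yh,\qquad G_{ab}=-G_{aa}(h^*Y)_b\quad(b\ne a).
$$
Apply \eqref{lde} on a polynomially fine net of values of $z$. We conclude that
w.o.p., for all $z$ in our domain with $\eta\le N^2$, the bound $\Gamma(z)\le1/3$
implies
\begin{equation}\label{self}
|1/G_{aa}+z+g|\le2\gamma,\qquad|G_{ab}|\le2\gamma|G_{aa}|\quad(b\ne a).
\end{equation}
Averaging over $a$ then gives $|g-m|\,|g-1/m|=|1+zg+g^2|\le3\gamma$.

Fix $\re z$ and decrease $\eta$, starting from $N^2$, where $\Gamma=O(1/N)$. The
distance $|m-1/m|=|z^2-4|^{1/2}$ decreases along the way. As long as
$\Gamma\le1/3$, we have $|g-m|\le C\sqrt\gamma$. This follows by continuity while
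$|m-1/m|>4\sqrt\gamma$, and from the triangle inequality afterwards. Then
\eqref{self} gives $\Gamma\le C\sqrt\gamma<1/4$ for small $\gamma$. So $\Gamma$ never
reaches $1/3$. For $\eta>N^2$ the lemma is trivial.
\end{proof}

\begin{lemma}\label{deriv}
Suppose that $\|H\|\le N$ and that $\max|G_H(z)_{ab}|\le3$ in the domain of
Lemma~\ref{weak}. Let $V$ be Hermitian with at most two nonzero entries, both
$O(1)$, and let $Z(s)=\Tr e^{\beta(H+sV)}$. Then
$|Z^{(k)}(0)|\le N^{-1/3+C\eps}Z(0)$ for $1\le k\le4$.
\end{lemma}

\begin{proof}
Evaluating $\im G_{aa}$ at $\lam_j+\ii N^{-1+\eps}$ shows that all eigenvector
coordinates have squared modulus at most $3N^{-1+\eps}$. So, in an eigenbasis,
$|V_{ij}|\le CN^{-1+\eps}$. Likewise, an interval of length $t\ge1/\beta$ contains at
most $CNt$ eigenvalues. Hence $\sum_i(|\lam_i-\lam_j|+1/\beta)^{-1}\le CN\log N$ for
each $j$. By Duhamel's formula,
$$
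Z^{(k)}(0)=(k-1)!\,\beta^k\sum_{j_1,\dots,j_k}V_{j_1j_2}\cdots V_{j_kj_1}
\int e^{\beta(s_1\lam_{j_1}+\dots+s_k\lam_{j_k})}\,ds_1\cdots ds_{k-1},
$$
where the integral is over $s_i\ge0$ with $\sum s_i=1$. Let $\lam_*$ be the largest
of the $k$ eigenvalues. The integral is at most
$e^{\beta\lam_*}\prod 2(1+\beta(\lam_*-\lam_{j_i}))^{-1}$, with the product over the
other $k-1$ indices. Summing over these first, we get
$$
|Z^{(k)}(0)|\le C\beta(N^{-1+\eps})^k(N\log N)^{k-1}Z(0).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{universal}]
{\it Step 1: truncation.} By (a) there is $\omega_N\to0$ such that
$\omega_N\ge1/\log N$ and $N^2\,\PP(|x|>\omega_N\sqrt N)\to0$. With probability
$1-o(1)$, replacing $x$ by $x'=x\mathbf 1\{|x|\le\omega_N\sqrt N\}$ does not change
the matrix. For $1\le j\le3$ we have $\E|x-x'|^j\le N^{(j-4)/2+o(1)}$. Also
$\E|x'|^3\le C$ and $\E|x'|^4\le C\log N$.

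Let $\hat x$ be $x'$ centered and normalized to variance $1$. Centering changes the
matrix by $N^{-1+o(1)}$ in norm, and normalizing multiplies it by $1+N^{-1+o(1)}$.
The extrema of $\lam^g$ are bounded in probability, so it suffices to prove the
proposition for $\hat x$. The mixed moments of $\hat x$ and $x$ of order $j=2,3$
differ by at most $N^{(j-4)/2+o(1)}$. By Carath\'eodory's theorem, there is a
finitely supported variable $\tilde x$ with the same mixed moments as $x$ up to
order $3$.

\smallskip
{\it Step 2: interpolation.} To pass from one choice of entry laws to another, let
each entry independently have the new law with probability $\tau$ and the old law
otherwise. Call the resulting matrix $M^\tau$. Let $F_{ab}(y)$ be the function
\eqref{F} of $M^\tau$ with the variable $x_{ab}$ set equal to $y$. Then
\begin{equation}\label{lind}
\frac d{d\tau}\E F=\sum_{a,b}\big(\E F_{ab}(x_{ab}^{\rm new})-\E F_{ab}(x_{ab}^{\rm old})\big),
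\end{equation}
where the inserted variables are independent of $M^\tau$.

In Steps 3 and 4, Lemma~\ref{weak} applies to every $H(\theta)$ built from $M^\tau$.
By the resolvent expansion, changing one entry by $o(1)$ keeps the resolvent entries
below $3$. So Lemma~\ref{deriv} and \eqref{l1} give, w.o.p.,
\begin{equation}\label{dF}
\sup_{|y|\le2\omega_N\sqrt N}|\nabla^kF_{ab}(y)|\le N^{-k/2}N^{-1/3+C\eps},
\qquad1\le k\le4 .
\end{equation}
These derivatives are always bounded by a power of $N$. Hence the exceptional
event, and Gaussian values $|y|>2\omega_N\sqrt N$, are negligible in expectations.

\smallskip
{\it Step 3: from $\hat x$ to $\tilde x$.} We change the off-diagonal variables from
$\hat x$ to $\tilde x$, and the diagonal to that of the Gaussian model. Expand
$F_{ab}$ at $0$. For $a=b$ both laws are centered, and the second-order remainders
contribute at most $CN\cdot N^{-1}N^{-1/3+C\eps}$ to \eqref{lind}. For $a\ne b$ we use
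a remainder of order four. These terms contribute at most
$$
N^2\Big(\sum_{j=2,3}N^{-j/2}N^{(j-4)/2+o(1)}+CN^{-2}\log N\Big)N^{-1/3+C\eps}=o(1).
$$

\smallskip
{\it Step 4: from $\tilde x$ to $g$.} Now the first two moments match, and every
$H(\theta)$ is a Wigner matrix. The fourth-order remainders again sum to $o(1)$. The
third moments of $g$ vanish. What is left is the sum over $(a,b)$ of the third
derivatives of $F_{ab}$ at $0$, in the direction of a bounded number $y$, a value of
$\tilde x$. By \eqref{dF} we may evaluate all these derivatives at $M^\tau$ itself,
at a total cost $O(N^{-1/3+C\eps})$.

In the chain rule, terms with two or more derivatives of the $L_\theta$ as factors
contribute $O(N^2N^{-3/2}N^{-2/3+C\eps})=o(1)$, by Lemma~\ref{deriv} and \eqref{l1}.
The same bound lets us replace $(\log Z)'''$ by $Z'''/Z$. By \eqref{l1}, it remains to
show that for each $\theta$, w.o.p.,
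\begin{equation}\label{third}
N^{-3/2}\Big|\sum_{(a,b)}\frac{Z_{ab}'''(0)}{Z_{ab}(0)}\Big|\le N^{-1/6+C\eps}.
\end{equation}
Here $Z_{ab}$ is the function in Lemma~\ref{deriv} for $H=H(\theta)$ and
$V=\alpha E_{ab}+\bar\alpha E_{ba}$, where $E_{ab}$ are the matrix units. The bounded
number $\alpha$ does not depend on $(a,b)$. The sum is over $a\ne b$ in the full case
and over $a<b$ in the triangular case.

Let $\mathcal C$ be the boundary of the rectangle
$[-3,\lam_1+1/\beta]\times[-1/\beta,1/\beta]$. Then
\begin{gather*}
Z_{ab}'''(0)=-\frac\beta{\pi\ii}\oint_{\mathcal C}e^{\beta z}\Tr(VG)^3\,dz,\qquad
\beta\oint_{\mathcal C}|e^{\beta z}|\,|dz|\le CZ_{ab}(0),\\
\Tr(VG)^3=\alpha^3G_{ba}^3+\bar\alpha^3G_{ab}^3
+3|\alpha|^2G_{aa}G_{bb}(\alpha G_{ba}+\bar\alpha G_{ab}).
\end{gather*}
The part of $\mathcal C$ with $\re z<\lam_1-N^{-2/3}$ carries a factor
$e^{-N^\eps}$ and is negligible. On the rest, for deterministic unit vectors
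$w,w'$, w.o.p.
\begin{equation}\label{iso}
(Gw,w')=-(w,w')+O(N^{-1/3+C\eps}).
\end{equation}
On the horizontal sides this follows from \eqref{local} and rigidity. On the right
side we compare $z$ with the upper corner $z'$, using
$|(\lam_i-z)^{-1}-(\lam_i-z')^{-1}|\le3\im(\lam_i-z')^{-1}$ and the Cauchy--Schwarz
inequality. It follows that
$$
\Tr(VG)^3=3|\alpha|^2(\alpha G_{ba}+\bar\alpha G_{ab})+O(N^{-2/3+C\eps}).
$$
Split the triangle $\{a<b\}$ dyadically into rectangles. This writes its indicator
matrix as $\sum_jc_jw_jw_j'^{\,*}$, with at most $N$ pairs of deterministic unit
vectors and $\sum|c_j|\le CN\log N$. By \eqref{iso}, both $\sum_{a<b}G_{ab}$ and
$\sum_{a<b}G_{ba}$ are $O(N\log N)$. So the left side of \eqref{third} is
$O(N^{-3/2}(N\log N+N^{4/3+C\eps}))$. This proves \eqref{third} and the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} A.~Aggarwal, {\it Bulk universality for generalized Wigner matrices with
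few moments}, Probab. Theory Related Fields 173 (2019).

\bibitem{BC} Z.~Bao, G.~Cipolloni, {\it Numerical radius of non-Hermitian random
matrices}, arXiv:2510.02667.

\bibitem{BK} F.~Benaych-Georges, A.~Knowles, {\it Lectures on the local semicircle law
for Wigner matrices}, arXiv:1601.04055.

\bibitem{BMP} P.~Bourgade, K.~Mody, M.~Pain, {\it Optimal local law and central limit
theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022).

\bibitem{BP} S.-S.~Byun, J.~Y.~Park, {\it Numerical ranges of non-normal random
matrices: elliptic Ginibre and non-Hermitian Wishart ensembles}, arXiv:2602.20469.

\bibitem{CES} G.~Cipolloni, L.~Erd\H os, D.~Schr\"oder, {\it Eigenstate thermalization
hypothesis for Wigner matrices}, Comm. Math. Phys. 388 (2021).

\bibitem{CGLZ} B.~Collins, P.~Gawron, A.~E.~Litvak, K.~\.Zyczkowski, {\it Numerical
range for random matrices}, J. Math. Anal. Appl. 418 (2014); arXiv:1309.6203.

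\bibitem{EKS} P.~Eichelsbacher, T.~Kriecherbauer, K.~Sch\"uler, {\it Precise deviations
results for the maxima of some determinantal point processes: the upper tail}, SIGMA
12 (2016); arXiv:1603.04328.

\bibitem{EYY} L.~Erd\H os, H.-T.~Yau, J.~Yin, {\it Rigidity of eigenvalues of
generalized Wigner matrices}, Adv. Math. 229 (2012).

\bibitem{GT} F.~G\"otze, A.~Tikhomirov, {\it The rate of convergence for spectra of GUE
and LUE matrix ensembles}, Cent. Eur. J. Math. 3 (2005).

\bibitem{HKR} Y.~He, A.~Knowles, R.~Rosenthal, {\it Isotropic self-consistent equations
for mean-field random matrices}, Probab. Theory Related Fields 171 (2018);
arXiv:1611.05364.

\bibitem{KR} S.~Karlin, Y.~Rinott, {\it Classes of orderings of measures and related
correlation inequalities I}, J. Multivariate Anal. 10 (1980).

\bibitem{KY} A.~Knowles, J.~Yin, {\it Anisotropic local laws for random matrices},
Probab. Theory Related Fields 169 (2017).

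\bibitem{LLM} B.~Landon, P.~Lopatto, J.~Marcinek, {\it Comparison theorem for some
extremal eigenvalue statistics}, Ann. Probab. 48 (2020); arXiv:1812.10022.

\bibitem{LLR} M.~R.~Leadbetter, G.~Lindgren, H.~Rootz\'en, {\it Extremes and related
properties of random sequences and processes}, Springer, 1983.

\bibitem{LR} M.~Ledoux, B.~Rider, {\it Small deviations for beta ensembles}, Electron.
J. Probab. 15 (2010).

\bibitem{LY} J.~O.~Lee, J.~Yin, {\it A necessary and sufficient condition for edge
universality of Wigner matrices}, Duke Math. J. 163 (2014).

\end{thebibliography}

\end{document}
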